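# Optimal model selection for stochastic block models with a growing number of blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the number $K$ of blocks of a stochastic block model on $n$ nodes can be found, with $K$ growing and the connectivity matrix arbitrary and unknown. When all blocks have size at least of order $n/K$, there is a sharp minimax threshold at Hellinger separation $2\log K$. Above it, penalized maximum likelihood selects $K$ exactly if $K=o((n/\log n)^{1/3})$, and up to a factor $1+o(1)$ if $K=o(\sqrt n/\log n)$. Below it, no procedure can tell $K$ blocks from two. For all $K$ up to a constant multiple of $n$, the optimal separation in normalized squared distance has order $\log K+K\sqrt{(\log K)/n}$. It is attained by a tuning-free estimator that is also a finite-sample lower confidence bound. Consequently, in networks of degree $d\gtrsim\log n$, the largest number of blocks that can be counted has order $\min\{n,d\sqrt{n/\log n}\}$. No penalized likelihood criterion can go beyond order $\sqrt{nd\log n}$.

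## 1. Introduction

Large networks tend to contain many groups of similar nodes, and the number of groups usually increases with the size of the network. The stochastic block model (SBM) of Holland, Laskey and Leinhardt (1983) is the standard description of such groups. Fitting it requires a choice of the number of blocks $K$.

Wang and Bickel (2017) studied the likelihood with a penalty of order $k^2n\log n$ for a $k$-block fit. Cerqueira and Leonardi (2020) introduced a penalty of order $k^3\log n$ for an integrated likelihood. Cerqueira, Leonardi and Matias (2026) proved that a penalty of this order makes the maximized likelihood consistent whenever the degree diverges. In all these results the true $K$ is fixed.

Wang and Bickel listed growing $K$ as an open problem. They pointed to Peixoto (2013), whose description length analysis limits the number of detectable blocks to about the square root of the number of edges. Lei (2016) allows $K$ to grow more slowly than $n^{1/6}$. Hu, Qin, Yan and Zhao (2020) allow $K=o(\sqrt{n/\log n})$, provided that the edge probabilities are comparable, the degree is much larger than $\log n$, and merging two blocks costs much more than $n\log K$ in log likelihood. These conditions are sufficient, but they do not identify the signal that is needed or how large $K$ can be.

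More is known about recovering labels when $K$ is given. Zhang and Zhou (2016) treat assortative models with growing $K$, and Carpentier, Giraud and Verzelen (2025) study computational limits for more than $\sqrt n$ planted communities. For Gaussian mixtures in dimension $p$, Even, Giraud and Verzelen (2024) found the optimal separation $\log K+\sqrt{pK(\log K)/n}$. Our rate has this form with $p=K$. In a network, however, the $K$ relevant coordinates are themselves defined by the unknown labels, the variances are unknown, and most pairs of blocks may share no edge.

In this paper we give matching upper and lower bounds for selecting a growing $K$. Sections 2.2–2.4 establish the sharp threshold and show that the likelihood criterion attains it, with no other restriction on the connectivity matrix. At this threshold, merging two blocks may cost only order $(n/K)\log K$. Section 2.5 shows that every penalty eventually fails as $K$ grows, and constructs an estimator with the optimal rate over the whole range.

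## 2. Results

### 2.1. Preliminaries

A $K$-block model consists of a surjective labeling $Z:[n]\to[K]$ and a symmetric matrix $H\in[0,1]^{K\times K}$ with distinct rows. Under $\mathbb P_{Z,H}$, the entries $A_{ij}=A_{ji}$, $i<j$, are independent Bernoulli$(H_{Z_iZ_j})$ variables. Block $a$ has $n_a$ nodes, and
$$s=\min_a n_a,\qquad \rho=\max_{a,b}H_{ab}.$$
All of these may depend on $n\ge2$. Random labels are covered by conditioning on them.

Let $h(p,q)=1-\sqrt{pq}-\sqrt{(1-p)(1-q)}$ be the squared Hellinger distance between Bernoulli laws. We use two measures of separation:
$$D=\min_{a\ne a'}\sum_b n_b\,h(H_{ab},H_{a'b}),\qquad \Delta^2=\frac1\rho\min_{a\ne a'}\sum_b n_b(H_{ab}-H_{a'b})^2 .$$
They satisfy $\Delta^2\le8D$, and both are taken to be infinite when $K=1$.

Let $\Theta_k$ be the set of all $\theta=(\pi,H')$, where $\pi$ is a probability vector on $[k]$ and $H'\in[0,1]^{k\times k}$ is symmetric. Write $f(z,A;\theta)$ for the joint probability of the labels and the graph when the labels are drawn independently from $\pi$. The likelihood is $g(A;\theta)=\sum_zf(z,A;\theta)$, and $\mathbb P_\theta$ is the corresponding law. Following Wang and Bickel, we study
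$$L_{K,k}=\log\frac{\sup_{\theta\in\Theta_k}g(A;\theta)}{\sup_{\theta\in\Theta_K}g(A;\theta)} .$$

A set of graphs is *invariant* if it is closed under permutations of the nodes. The first lemma adapts the method-of-types bound of Cerqueira, Leonardi and Matias (2026) to such a set. Proofs not given in this section are in the Appendix.

**Lemma 2.1.** *For every invariant set $\mathcal A$, every $k$ and every real $x$,*
$$\mathbb P_{Z,H}(A\in\mathcal A,\ L_{K,k}\ge x)\le n^{k^2+3k+2K}e^{-x}\sup_{\theta\in\Theta_k}\mathbb P_\theta(\mathcal A).$$

### 2.2. Underfitting

Near the threshold, the labels cannot be recovered exactly. The usual comparison of $g$ with its largest summand loses $n\log K$, which is about $K$ times the quantity to be detected.

We use a stability property instead. The true labels remain approximately recoverable after a small fraction of the node pairs is erased. Under a model with fewer blocks, a $K$-block labeling must be determined partly by noise, and such a labeling is unlikely to survive erasure.

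**Lemma 2.2.** *For each $\varepsilon>0$ there are $c,C>0$, depending only on $\varepsilon$, with the following property. If*
$$D\ge(2+\varepsilon)\log(n/s)+C, \tag{2.1}$$
*then there is an invariant set $\mathcal A$ such that $\mathbb P_{Z,H}(\mathcal A)\ge1-n^{-2}$ and*
$$\sup_{\theta\in\Theta_k}\mathbb P_\theta(\mathcal A)\le\exp\{-c(K-k)s+CK^2\log n\}\qquad\text{for all }k<K.$$

Apply Lemma 2.1 to this set and take a union bound over $k$. This gives the following.

**Theorem 2.3.** *Under (2.1), with probability at least $1-2n^{-2}$,*
$$L_{K,k}\le-c(K-k)s+(C+9)K^2\log n\qquad\text{for all }k<K.$$

### 2.3. Overfitting

Overfitting can be bounded without any separation. Take $\mathcal A$ in Lemma 2.1 to be the set of all graphs. For $k>K$ we have $k^2+3k+2K\le4k^2-4$. Hence, with probability at least $1-n^{-2}$,
$$L_{K,k}<4k^2\log n\qquad\text{for all }K<k\le n. \tag{2.2}$$

### 2.4. Model selection

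For a deterministic penalty, which may depend on $n$, let
$$\hat K\in\arg\max_{1\le k\le n}\Big\{\sup_{\theta\in\Theta_k}\log g(A;\theta)-\operatorname{pen}(k)\Big\}. \tag{2.3}$$

**Corollary 2.4.** *Assume (2.1) for a fixed $\varepsilon>0$.*

*(i) If $\operatorname{pen}(k)=3k^3\log n$ and $K^2\log n=o(s)$, then $\mathbb P_{Z,H}(\hat K\ne K)\le3n^{-2}$ for large $n$.*

*(ii) If $\operatorname{pen}(k)=k^2\log^2n$ and $K\log^2n=o(s)$, then $\hat K/K\to1$ in probability.*

*Proof.* We work on the events of Theorem 2.3 and (2.2).

(i) For $k>K$ we have $3(k^3-K^3)>4k^2$, so $k$ is not selected. For $k<K$ the penalty saved is at most $9(K-k)K^2\log n=o((K-k)s)$, so again $k$ is not selected.

(ii) If $\hat K>K$, then $(\hat K^2-K^2)\log n<4\hat K^2$. If $\hat K<K$, then $(K-\hat K)s=O(K^2\log^2n)=o(Ks)$. ∎

The constant 2 in (2.1) cannot be improved.

**Theorem 2.5.** *Let $K\to\infty$ with $K=o(\sqrt n/\log n)$. There are a 2-block model and a mixture of $K$-block models whose total variation distance tends to zero. For large $n$, all these models satisfy*
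$$s\ge(1-o(1))\,n/K,\qquad D\ge2\log K-9,\qquad \Delta^2\ge\log K .$$

Thus, when $s$ has order $n/K$, the minimax threshold is $D=2\log K$. It is sharp for exact selection when $K=o((n/\log n)^{1/3})$, and for $\hat K/K\to1$ when $K=o(\sqrt n/\log n)$.

The least favorable model is a planted coloring. Its second moment was studied for a fixed number of colors by Achlioptas and Naor (2005) and by Banks, Moore, Neeman and Netrapalli (2016). We need an estimate that is uniform in the number of colors.

### 2.5. Extension to an arbitrary number of blocks

For large $K$, no choice of penalty repairs (2.3). The next result extends Peixoto's limit to every penalty, up to a logarithmic factor. In this section $c$, $C$ and $K_0$ denote absolute constants.

**Proposition 2.6.** *Suppose (2.3) selects one block with probability at least $1/2$ on the Erdős–Rényi graph $G(n,1/2)$. Then, on every graph with $n$ nodes and $E$ edges, $\hat K\le C\sqrt{(n+E)\log n}$.*

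The cause is that a penalty charges for every entry of $H$. We avoid this charge by estimating $H$ on some nodes and testing on the others.

Let $z:[n]\to[k]$ be a surjective labeling. An *index* is a triple of integers $(t,r,j)$ with $1\le t\le n$, $k\le r\le n$ and $|j|\le n$. A *challenge* to $z$ with this index consists of:

- disjoint sets $I,I'$ of $t$ nodes each, which meet every class of $z$ in equal numbers;
- a labeling $y:[n]\to[r]$, obtained from $z$ by relabeling at most $10t$ whole classes and then at most $10t$ individual nodes.

Within each class of $z$, pair the nodes of $I$ with those of $I'$ in increasing order, and write $i^*$ for the partner of $i$. Let $R=I\cup I'$. Let $\hat H_{ab}$ be the edge density between classes $a$ and $b$ of $y$ in the graph with $R$ removed, or zero if there is no such pair of nodes. Put $v_{ab}=\min(2^j\hat H_{ab},1/2)$ and
$$W=\prod_{i\in I}\prod_{l\notin R}\big[1+(A_{il}-A_{i^*l})(v_{y_iy_l}-v_{y_{i^*}y_l})\big]. \tag{2.4}$$

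This is a conditional likelihood ratio. If $l$ is joined to exactly one of $i$ and $i^*$, then under $z$ the two possibilities are equally likely, whereas $y$ favors one of them.

Define
$$B(z)=\frac1{3n^3}\sum_{(t,r,j)}\big(\text{average of }W\text{ over the challenges with index }(t,r,j)\big),$$
where an empty average is zero. We *accept* $z$ if $B(z)\le n^2$. Let $\tilde z$ be an accepted labeling with the fewest classes, and let $\tilde K$ be its number of classes. The labeling into singletons has no challenges, so $\tilde z$ exists.

Held-out likelihood ratios are the basis of universal inference (Wasserman, Ramdas and Balakrishnan, 2020), which Yanchenko, Williams and Martin (2026) applied to networks. Choosing the simplest accepted model follows Donoho (1988). In (2.4), the pairing removes the unknown $H$ from the null hypothesis. The restriction on $y$ keeps the cost of the search proportional to the number of held-out nodes.

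**Theorem 2.7.** *For every block model, $\mathbb P_{Z,H}(\tilde K>K)\le n^{-2}$. Suppose also that $K\ge2$, $s\ge3$ and*
$$\Gamma:=\min\Big\{\Delta^2,\ \frac{\Delta^4s}{K}\Big\}\ge C\log(n/s). \tag{2.5}$$
*Then, with probability at least $1-2n^{-2}$, we have $\tilde K=K$, and $\tilde z$ misclassifies at most $ne^{-c\Gamma}$ nodes up to a permutation of the labels.*

In particular, the partition is recovered exactly when $\Gamma\ge C\log n$. The second term in $\Gamma$ is necessary at every density.

**Theorem 2.8.** *Let $K\ge K_0$, let $s_0\le n/(2K)$ be a positive integer, and let $\rho\in(0,1]$. Suppose*
$$0<\tau\le\min\Big\{\frac{n\rho}{128},\ c\sqrt{\frac{K\log(n/s_0)}{s_0}}\Big\}.$$
*Then every estimator of the number of blocks errs with probability at least $1/3$ on some model with $K-2$ or $K$ blocks, largest edge probability $\rho$, $s\ge s_0$ and $\Delta^2\ge\tau$.*

**Corollary 2.9.** *Let $K_0\le K\le n/12$. Consider all models with at most $K$ blocks, $s\ge n/(4K)$ and $\Delta^2\ge\tau$, and put*
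$$\tau^*=\log K+K\sqrt{\frac{\log K}{n}} .$$
*If $\tau\ge C\tau^*$, then $\tilde K$ errs with probability at most $2n^{-2}$ on each of these models. If $\tau\le c\tau^*$, then every estimator errs with probability at least $1/3$ on one of them.*

*Proof.* The first claim follows from Theorem 2.7. For the second, if $K^2\ge n\log K$, apply Theorem 2.8 with $\rho=1$ and $s_0=\lceil n/(4K)\rceil$. Otherwise apply Theorem 2.5 with $\lfloor\sqrt K\rfloor$ blocks. ∎

**Remark 2.10.** Let $d=n\rho\ge C\log n$ and $K\le n/12$. Consider models with $s\ge n/(4K)$ and $\Delta^2\ge d/128$. This separation is typical of $H=\rho S$ for a generic bounded matrix $S$.

By Theorem 2.7, $K$ can be found when $K\le c\,d\sqrt{n/\log n}$. By Theorem 2.8, it cannot be found uniformly when $K\ge C\,d\sqrt{n/\log n}$. By Proposition 2.6, penalized likelihood stops at order $\sqrt{nd\log n}$. For example, at degree $\sqrt{n\log n}$ a linear number of blocks can be counted, while (2.3) selects at most $n^{3/4+o(1)}$.

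## 3. Discussion

We have found the minimax separation for selecting the number of blocks, up to constants for all $K\le n/12$ and with the exact constant for moderate $K$. The rate changes form at $K\asymp\sqrt{n\log n}$. These are worst-case statements, and particular connectivity matrices can be easier.

Several questions remain open. (i) For $K$ between $(n/\log n)^{1/3}$ and $\sqrt n/\log n$, we have the sharp constant only for $\hat K/K\to1$. For larger $K$ we have only the order. (ii) The models in Theorem 2.8 have one large block. We have not proved that bound when all blocks must have equal size. (iii) Both estimators, as defined, require exponential time. The results of Carpentier, Giraud and Verzelen (2025) on recovery suggest that polynomial-time methods need more separation.

## Appendix: Proofs of lemmas and theorems

We write $\operatorname{Ent}$ for Shannon entropy and $\operatorname{KL}$ for relative entropy. Matrix norms are Frobenius norms. The constants $c$ and $C$ may change from line to line.

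### Proof of Lemma 2.1

Let $\mathcal B=\{A\in\mathcal A:L_{K,k}\ge x\}$ and $\theta^*=((n_a/n)_a,H)$. Under $\theta^*$, the vector $(n_a)$ is a most likely value of the label counts, so it has probability at least $(n+1)^{-K}\ge n^{-2K}$. Since $\mathcal B$ is invariant,
$$\mathbb P_{Z,H}(\mathcal B)\le n^{2K}\sum_{A\in\mathcal B}g(A;\theta^*)\le n^{2K}e^{-x}\sum_{A\in\mathcal A}\sum_{z\in[k]^n}\sup_{\theta\in\Theta_k}f(z,A;\theta).$$
Group the pairs $(z,A)$ by their class sizes and block edge counts. There are at most $n^{2k}n^{k(k+1)}$ groups. Within a group a single $\hat\theta$ attains the supremum, so the group contributes at most $\mathbb P_{\hat\theta}(\mathcal A)$. ∎

### Proof of Lemma 2.2

We may assume $K\ge2$. Define $\delta,x_0\in(0,1)$ by
$$(1-\delta)^2(1+\varepsilon/2)=1+\varepsilon/3,\qquad (1-x_0)(1+\varepsilon/4)=1.$$
Let $u=\log(n/s)+C_0$, where $C_0\ge\log(e/x_0)$ will be chosen at the end. We take $C\ge(2+\varepsilon)C_0$, so that $D\ge(2+\varepsilon)u$. Since $Ks\le n$, we have $nKe^{-2u}\le se^{-2C_0}$.

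Let $\mathcal Z$ be the set of labelings whose class $a$ has size $n_a$ for every $a$. For $y\in\mathcal Z$ put
$$N_{ab}=\#\{i:Z_i=a,\ y_i=b\},\qquad Q=n-\sum_{a,b}\frac{N_{ab}^2}{n_b},\qquad Q'=n-\sum_{a,b}\frac{N_{ab}^2}{n_a}.$$

*Step 1: the distance between two labelings.* Let $P$ and $P'$ be the orthogonal projections that average over the classes of $Z$ and $y$, respectively. If $X=PXP$ and $X'=P'X'P'$ are symmetric, then
$$\operatorname{tr}(XX')=\operatorname{tr}(P'X\cdot PX')\le\tfrac12\big(\|P'X\|^2+\|PX'\|^2\big).$$
Therefore
$$\|X-X'\|^2\ge\|X-P'X\|^2+\|X'-PX'\|^2. \tag{A.1}$$
In terms of the rows $X_i$ of $X$,
$$\|X-P'X\|^2=\sum_b\frac1{2n_b}\sum_{i,i':\,y_i=y_{i'}=b}\|X_i-X_{i'}\|^2,$$
and similarly for $X'$.

Apply (A.1) to $X_{ij}=\sqrt{H_{Z_iZ_j}}$ and $X'_{ij}=\sqrt{H_{y_iy_j}}$, diagonals included. Apply it again with $1-H$ in place of $H$, and add. With $h_{ij}=h(H_{Z_iZ_j},H_{y_iy_j})$, this gives
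$$\sum_{i,j}h_{ij}\ge\frac D2(Q+Q').$$

To remove the diagonal, note that $h_{ij}$ is constant when $i$ and $j$ range over a single cell of the table $N$. Treating cells with at least $1/\delta$ nodes and smaller cells separately gives $\sum_ih_{ii}\le\delta\sum_{i,j}h_{ij}+K^2/\delta$. Hence
$$(1-\delta)\sum_{i<j}h_{ij}\ge(1+\varepsilon/3)\,u\,\frac{Q+Q'}2-\frac{K^2}\delta. \tag{A.2}$$

*Step 2: counting labelings.* As in Achlioptas and Naor (2005), we compare entropy with a sum of squares. Every probability vector $p$ on $[K]$ satisfies
$$\operatorname{Ent}(p)\le(1+\varepsilon/4)\,u\,(1-\|p\|^2)+Ke^{-2u}. \tag{A.3}$$
To see this, let $x=1-\max_ap_a$, so that $\operatorname{Ent}(p)\le x\log(eK/x)$.

- If $x\ge x_0$, then $\log(eK/x)\le u$ and $x\le1-\|p\|^2$.
- If $x<x_0$, use $x\log(eK/x)\le2ux+Ke^{-2u}$ and $1-\|p\|^2\ge2x(1-x_0)$.

The number of $y$ with a given table $N$ is at most $\exp(\sum_an_a\log n_a-\sum_{a,b}N_{ab}\log N_{ab})$. This exponent equals both the weighted sum of the row entropies and the weighted sum of the column entropies. By (A.3), the number is at most
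$$\exp\Big\{(1+\varepsilon/4)\,u\,\frac{Q+Q'}2+se^{-2C_0}\Big\}. \tag{A.4}$$

*Step 3: construction of $\mathcal A$.* Let $S$ contain each pair of nodes independently with probability $1-\delta$, independently of $A$. Write $A_S$ for the restriction of $A$ to $S$. Let $\hat{\mathcal Y}(A,S)$ be the set of maximizers of $\mathbb P_{y,H}(A_S)$ over $y\in\mathcal Z$.

By Markov's inequality for the square root of the likelihood ratio, a given $y$ is a maximizer with probability at most
$$\prod_{i<j}\big(1-(1-\delta)h_{ij}\big).$$
Put $w=se^{-2C_0}+K^2\log n$ and $q=C_1w/u$. By (A.2) and (A.4), the probability that some maximizer has $Q>q$ is at most
$$(n+1)^{K^2}\exp\{K^2/\delta+se^{-2C_0}-\varepsilon C_1w/24\}\le n^{-4},$$
for a constant $C_1$ that depends on $\varepsilon$ but not on $C_0$.

Say that $y$ is *near* $\hat y$ if $y$ differs from $\psi\circ\hat y$ on at most $q$ nodes, for some map $\psi:[K]\to[K]$. The number of labelings near a given one is at most
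$$K^K\sum_{j\le q}\binom njK^j\le K^Ke^{2uq}(1+Ke^{-2u})^n\le e^{\kappa},\qquad \kappa=(2C_1+1)w.$$

Let $\mathcal N(A,S)$ be the set of $y\in\mathcal Z$ that are near every member of $\hat{\mathcal Y}(A,S)$. It is determined by $(A_S,S)$ and has at most $e^\kappa$ elements. Since $\sum_b(n_b-\max_aN_{ab})\le Q$, it contains $Z$ with probability at least $1-n^{-4}$.

Call $y$ *stable for $A$* if $\mathbb P_S(y\in\mathcal N(A,S))\ge1-n^{-2}$. Let $\mathcal A$ be the set of graphs that have a stable labeling. The construction commutes with permutations of the nodes, so $\mathcal A$ is invariant. Markov's inequality gives $\mathbb P_{Z,H}(\mathcal A)\ge1-n^{-2}$. Because $|\mathcal N|\le e^\kappa$, every graph has at most $2e^\kappa$ stable labelings.

*Step 4: $\mathcal A$ is unlikely with fewer blocks.* Fix $z\in[k]^n$ with $k<K$, and any connectivity matrix. Let $\mu$ be the resulting product law of $A$. Every $\mathbb P_\theta$ with $\theta\in\Theta_k$ is a mixture of such laws. It therefore suffices to bound $\Lambda=-\log\mu(\mathcal A)$ from below, and we may assume that $\Lambda$ is finite.

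Consider the orbit of $y\in\mathcal Z$ under the permutations that preserve $z$. Its size is a product of multinomial coefficients, one for each class of $z$. A multinomial coefficient with parts $c_1\ge c_2\ge\cdots$ is at least $2^{c_2+c_3+\cdots}$. Choose a most frequent $y$-label in each class of $z$. At least $K-k$ labels are never chosen, so the orbit has at least $e^m$ elements, where $m=(K-k)s\log2$.

All members of the orbit are stable with the same $\mu$-probability. Hence $\mu(y\text{ is stable})\le2e^{\kappa-m}$.

Now draw $A$ from $\nu=\mu(\cdot\mid\mathcal A)$, and let $Y=Y(A)$ be its first stable labeling in some fixed order. The preceding bound and Fano's inequality for the list $\mathcal N(A,S)$ give
$$\operatorname{Ent}(Y)\ge m-\kappa-\Lambda-1,\qquad \operatorname{Ent}(Y\mid A_S,S)\le\kappa+2. \tag{A.5}$$

Because $\mu$ is a product measure, every law $\nu'$ satisfies the Han–Shearer inequality
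$$\mathbb E_S\operatorname{KL}(\nu'_S\|\mu_S)\le(1-\delta)\operatorname{KL}(\nu'\|\mu).$$
Indeed, expand both sides by the chain rule. By convexity, the term of a coordinate can only decrease when fewer earlier coordinates are conditioned on.

Apply this inequality to $\nu'=\nu(\cdot\mid Y=y)$ and average over $y$. The right side becomes $(1-\delta)(\operatorname{Ent}(Y)+\Lambda)$. The left side is at least the mutual information $\operatorname{Ent}(Y)-\operatorname{Ent}(Y\mid A_S,S)$. Combining this with (A.5),
$$\Lambda\ge\delta m-2\kappa-3.$$
Choosing $C_0$ so that $2(2C_1+1)e^{-2C_0}\le\delta(\log2)/2$ completes the proof. ∎

### Proof of Theorem 2.5

*Construction.* Put
$$r=K-1,\quad \sigma=n/K,\quad m=r\sigma,\quad \nu=\sigma/r,\quad \eta=1/\log r,\quad \omega=2\log r-6.$$
The assumption on $K$ gives $\nu/\log^2r\to\infty$.

Take $N$ nodes with independent uniform colors $x_i\in[r]$. Under $P_x$, nodes of different colors are joined with probability $p_1$, and nodes of the same color are never joined. Under $P_0$, every pair is joined with probability $p=p_1(1-1/r)$. Choose $p_1$ so that
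$$\beta:=\frac{p_1^2}{p(1-p)}=\frac\omega\sigma.$$
Then $\sigma p_1=\omega-o(1)$.

For now, let $N$ be Poisson with mean $m$. The color counts $n_a$ are then independent Poisson$(\sigma)$ variables. Let $\mathcal E$ be the event that
$$\max_a|n_a-\sigma|\le\eta\sigma,\qquad |N-m|\le\sqrt m\log r,\qquad U:=\frac1r\sum_a(n_a-N/r)^2\ge(1-r^{-1/4})\sigma.$$
The variable $U$ has mean $(1-1/r)\sigma$ and variance $O(\sigma^2/r)$. The Chernoff and Chebyshev inequalities therefore give $\mathbb P(\mathcal E)\to1$.

For each $N$, let $F_N=\mathbb E_x[\mathbf 1_{\mathcal E}\,dP_x/dP_0]$. We will show that
$$\mathbb E_N\mathbb E_0F_N^2\le1+o(1). \tag{A.6}$$
This implies $\mathbb E_N\mathbb E_0(F_N-1)^2\to0$. Hence, for some deterministic sequence $N$ with $|N-m|\le\sqrt m\log r$, the mixture of the $P_x$ conditioned on $\mathcal E$ is at total variation distance $o(1)$ from $P_0$.

Add to both models a block of $n-N=(1+o(1))\sigma$ isolated nodes. They then have $K$ blocks and 2 blocks, respectively. Since $h(0,p_1)\ge p_1/2$, any two color classes have Hellinger separation at least
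$$(1-\eta)\sigma p_1\ge2\log K-9.$$
Their normalized squared distance is at least $2(1-\eta)\sigma p_1\ge\log K$. In either model, both separations from the isolated block have order $r\log r$. It remains to prove (A.6).

*The second moment.* Let $x'$ be an independent coloring of the same $N$ nodes, with corresponding $\mathcal E'$ and $U'$. The counts $N_{ab}=\#\{i:x_i=a,\ x'_i=b\}$ are independent Poisson$(\nu)$ variables. The left side of (A.6) equals
$$\mathbb E\Big[\mathbf 1_{\mathcal E\cap\mathcal E'}\prod_{i<j}(1+\beta J_{ij})\Big],\qquad J_{ij}=\Big(\mathbf 1_{x_i=x_j}-\frac1r\Big)\Big(\mathbf 1_{x'_i=x'_j}-\frac1r\Big).$$

At least $(N^2/r^2-N)/2$ pairs lie in a common cell, and these pairs have $J_{ij}=(1-1/r)^2$. Use $\log(1+y)\le y-y^2/2+y^3/3$ for these pairs, and $\log(1+y)\le y$ for all others. Since $\beta^2m=\omega^2/\nu\to0$, on $\mathcal E$ we obtain
$$\sum_{i<j}\log(1+\beta J_{ij})\le\beta\sum_{i<j}J_{ij}-\frac{\omega^2}4+o(1).$$

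The sum $\sum_{i,j}J_{ij}$ is the squared norm of the doubly centered table $(N_{ab})$. It is therefore at most $\sum_{a,b}(N_{ab}-\nu)^2-U-U'$. Removing the diagonal terms gives
$$2\sum_{i<j}J_{ij}\le\sum_{a,b}\big[(N_{ab}-\nu)^2-N_{ab}\big]+\frac{2N}r-U-U'.$$
On $\mathcal E\cap\mathcal E'$ we have $\beta(2N/r-U-U')\le o(1)$, and every $N_{ab}$ is at most $(1+\eta)\sigma$. Let $T$ be Poisson$(\nu)$ and put $Y=(T-\nu)^2-T$. The left side of (A.6) is then at most
$$e^{-\omega^2/4+o(1)}\Big(\mathbb E\big[e^{\beta Y/2}\mathbf 1_{T\le(1+\eta)\sigma}\big]\Big)^{r^2}. \tag{A.7}$$

Let $\phi(t)=t\log(t/\nu)-t+\nu$. The ratio
$$\frac{\phi(t)}{(t-\nu)^2}=\int_0^1\frac{1-y}{\nu+y(t-\nu)}\,dy$$
decreases in $t$. At $t=(1+\eta)\sigma$ it is at least $(\log r-1)/((1+\eta)\sigma)$. Since $\beta/2=(\log r-3)/\sigma$, it follows that
$$\beta(T-\nu)^2/2\le(1-\eta)\phi(T)\qquad\text{whenever }T\le(1+\eta)\sigma.$$

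The same integral shows that $\phi(t)\ge(t-\nu)^2/(2\max(t,\nu))$, so $|Y|\le C\nu(1+\phi(T))^2$. Chernoff's bound gives $\mathbb P(\phi(T)>y)\le2e^{-y}$. Hence
$$\mathbb E\big[|Y|^3e^{(1-\eta)\phi(T)}\big]\le C\nu^3\eta^{-7}.$$

Now $\mathbb EY=0$ and $\mathbb EY^2=2\nu^2$. Also $e^y\le(1+y+y^2/2)+|y|^3e^{\max(y,0)}$, and the term in parentheses is positive. The expectation in (A.7) is thus at most
$$1+\beta^2\nu^2/4+C(\beta\nu)^3\eta^{-7}.$$
Since $\beta\nu=\omega/r$, its $r^2$-th power is at most $\exp\{\omega^2/4+O(r^{-1}\log^{10}r)\}$. This proves (A.6). ∎

### Proof of Proposition 2.6

Fix $10\le k\le n$ and a partition into $k$ nonempty classes. Put $J=\binom k2$. Under $G(n,1/2)$, measure all log likelihoods relative to the true one.

Fitting the edge density of an off-diagonal block with $N$ pairs gains at least $U^2/(2N)$, by Pinsker's inequality, where $U$ is a sum of $N$ independent signs. These $J$ lower bounds are independent, with mean $1/2$ and variance at most $1/2$. Taking $\pi$ uniform, the $k$-block fit therefore gains at least $J/4-n\log k$, except with probability $8/J<0.2$. The one-block fit gains at most 3, except with probability $2e^{-3}<0.1$.

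Some graph satisfies both bounds and has $\hat K=1$. Hence
$$\operatorname{pen}(k)-\operatorname{pen}(1)\ge J/4-n\log k-3.$$
On a graph with $E$ edges, the maximized log likelihood is at least $-3E\log n$ for one block, and at most zero for $k$ blocks. So $k$ can be selected only if $J/4\le n\log n+3+3E\log n$. ∎

### Two lemmas on the statistic $W$

**Lemma A.1.** *Let $O$ be Binomial$(N,p)$ with $p\le\rho$. Let $\mu=N\rho$, $0<\lambda\le1/400$ and $\sigma^2=\lambda^2/\mu$, and put $\zeta=\min(\lambda O/\mu,1/2)-\lambda p/\rho$. For $|g|\le16\mu$ and $0\le q\le192\mu$,*
$$\log\mathbb Ee^{g\zeta}\le\sigma^2(g^2+|g|),\qquad \log\mathbb Ee^{q\zeta^2}\le C\sigma^2q.$$

*Proof.* Let $Y=\lambda(O-Np)/\mu$ and $\kappa=1/2-\lambda p/\rho\ge1/4$. Then $\zeta=\min(Y,\kappa)$, $|\zeta|\le\min(|Y|,1/2)$ and $\mathbb EY^2\le\sigma^2$.

Since $|g|\lambda/\mu\le1$, we have $\mathbb Ee^{gY}\le e^{g^2\sigma^2}$. This proves the first bound for $g\ge0$. For $g<0$, use
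$$e^{g\zeta}\le e^{gY}+|g|(Y-\kappa)_+\le e^{gY}+|g|Y^2.$$

For the second bound, suppose first that $\mu\le1$. Then $q\zeta^2\le48$, so $e^{q\zeta^2}\le1+CqY^2$.

If $\mu>1$, Bernstein's inequality gives $\mathbb P(|Y|>x)\le2e^{-\psi(x)}$, where $\psi(x)=\mu x^2/(2\lambda^2+2\lambda x/3)$. For $x\le1/2$ we have $\psi(x)\ge2qx^2$. Hence
$$\mathbb Ee^{q\zeta^2}-1\le4q\int_0^\infty xe^{-\psi(x)/2}\,dx\le Cq\Big(\frac{\lambda^2}\mu+\frac{\lambda^2}{\mu^2}\Big)\le Cq\sigma^2.\qquad∎$$

Call a family of disjoint ordered pairs of nodes *informative* if each pair joins two different true blocks, and at most half of each true block is used.

**Lemma A.2.** *Under the assumptions of the second part of Theorem 2.7, there is an integer $j$ with $|j|\le n$ and the following property. For every informative family of $t$ pairs, the statistic (2.4) with $y=Z$ and this $j$ satisfies $\mathbb E[1/W]\le e^{-ct\Gamma}$.*

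*Proof.* Let $\lambda_*=c_1\min(1,\Delta^2s/K)$, where $c_1\le1/400$ is a small absolute constant. Choose $j$ so that $\lambda=2^j\rho\in(\lambda_*/2,\lambda_*]$. By (2.5), $n\ge n\rho\ge\Delta^2\ge C\log2$. Thus $c_1/(2n)\le2^j\le n$, and $|j|\le n$ if $C$ is large.

Let $t_a$ be the number of paired nodes in block $a$, and let $m_a=n_a-t_a$. Then $m_a\ge\max(t_a,n_a/2,2)$. The estimate $\hat H_{ab}$ is based on $N_{ab}\ge m_am_b/4$ pairs. Put $\mu_{ab}=\rho N_{ab}$ and
$$\zeta_{ab}=v_{ab}-\frac{\lambda H_{ab}}\rho,\qquad \delta_{ib}=H_{Z_ib}-H_{Z_{i^*}b},\qquad V=\frac1\rho\sum_{i\in I}\sum_bm_b\delta_{ib}^2\ge\frac{t\Delta^2}2 .$$

Given the graph outside $R$, the factors of $W$ are independent. The factor for $(i,l)$ with $Z_l=b$ is $1+\xi w$, where $\xi=A_{il}-A_{i^*l}$ and
$$\mathbb E\xi=\delta_{ib},\qquad \mathbb E\xi^2\le2\rho,\qquad w=\lambda\delta_{ib}/\rho+\zeta_{Z_ib}-\zeta_{Z_{i^*}b}\in[-\tfrac12,\tfrac12].$$
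Since $1/(1+x)\le1-x+2x^2$ for $x\ge-1/2$, the reciprocal of this factor has conditional mean at most $\exp(-w\delta_{ib}+4\rho w^2)$. Bounding $w^2$ by three times the sum of the squares of its terms, we get
$$\mathbb E[1/W]\le e^{-\lambda V+12\lambda^2V}\,\mathbb E\exp\sum_{a,b}\big(-g_{ab}\zeta_{ab}+q_{ab}\zeta_{ab}^2\big),$$
where
$$g_{ab}=m_b\sum_{i\in R:\,Z_i=a}\delta_{ib},\qquad q_{ab}=12\rho t_am_b .$$

Split the exponent into its linear and quadratic parts, and split each part according to whether $a\le b$ or $a>b$. Each of the four sums has independent terms. Moreover, $|g_{ab}|\le\rho t_am_b\le4\mu_{ab}$ and $q_{ab}\le48\mu_{ab}$. We may therefore apply Hölder's inequality with exponent 4, followed by Lemma A.1.

By the Cauchy–Schwarz inequality and $t_a\le m_a$,
$$\sum_{a,b}\frac{g_{ab}^2}{\mu_{ab}}\le8V,\qquad \sum_{a,b}\frac{|g_{ab}|+q_{ab}}{\mu_{ab}}\le52K\sum_a\frac{t_a}{m_a}\le\frac{208\,tK}s .$$
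Consequently,
$$\log\mathbb E[1/W]\le-\lambda V+C\lambda^2(V+tK/s).$$
We have $\lambda\le c_1$ and $\lambda tK/s\le2c_1V$. For small $c_1$, the right side is therefore at most $-\lambda V/2\le-c_1t\Gamma/8$. ∎

### Proof of Theorem 2.7

Suppose $z=Z$. Given the graph outside $R$, the factors in (2.4) are independent with mean one. Hence $\mathbb EB(Z)\le1$, and $Z$ is accepted with probability at least $1-n^{-2}$. This proves the first claim.

Now let $z$ have at most $K$ classes. In each class choose a most frequent true label, called its *plurality label*. Let $\operatorname{err}(z)$ be the number of nodes whose true label is not the plurality label of their class. Suppose that $\operatorname{err}(z)>0$.

*Step 1: a challenge to $z$.* In each class, go through the true labels in decreasing order of frequency, and place all nodes with that label on the smaller of two sides. The final sizes of the sides differ by at most the largest frequency. So the smaller side has at least half as many nodes as the class contributes to $\operatorname{err}(z)$. Matching across the sides gives at least $\operatorname{err}(z)/2$ disjoint pairs in total.

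Take a maximal subfamily that uses at most $\lfloor n_a/2\rfloor$ nodes of each true block $a$, and let $t$ be its size. Every omitted pair contains an unused node of a block that has reached this limit. Such a block has at most twice as many unused nodes as used ones. Thus at most $4t$ pairs are omitted, and $t\ge\operatorname{err}(z)/10$.

Let $I$ and $I'$ be the used nodes on the two sides. Pairing them in increasing order within each class gives an informative family.

To pass from $z$ to the true partition, first merge the classes that share a plurality label, and then correct $\operatorname{err}(z)$ nodes. Since $z$ has at most $K$ classes, the number of classes relabeled is at most the number of true labels that are nowhere a plurality. This number is at most $\operatorname{err}(z)\le10t$. Hence $I$, $I'$ and a renaming of $Z$ form a challenge with index $(t,K,j)$, where $j$ is given by Lemma A.2. Renaming the labels does not change $W$.

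*Step 2: a union bound.* Put $x_t=(enK/t)^t$, so that $x_t\ge en$. There are at most $x_t^2$ choices of $(I,I')$, and at most $x_t^{10}$ choices for each of the two relabeling steps. So there are at most $x_t^{22}$ challenges with index $(t,K,j)$. It follows that $z$ is rejected if one of them has $W>x_t^{28}$, because $x_t^{28}\ge3n^5x_t^{22}$.

The statistic constructed in Step 1 depends on $z$ only through its family of pairs. That family is determined by $I$, $I'$ and the restriction of $z$ to $I\cup I'$. As $z$ varies, at most $x_t^2$ families of size $t$ therefore arise. By Lemma A.2 and Markov's inequality, the probability that one of them has $W\le x_t^{28}$ is at most $x_t^{30}e^{-ct\Gamma}$. This is at most $n^{-4}$ whenever $t\ge enKe^{-c\Gamma/34}$.

Sum over such $t$. With probability at least $1-n^{-2}$, every accepted $z$ with at most $K$ classes satisfies
$$\operatorname{err}(z)\le10\,enKe^{-c\Gamma/34}\le ne^{-c\Gamma/68}<s.$$
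The last two inequalities use (2.5) and $2\le K\le n/s$.

When $\operatorname{err}(z)<s$, every true label is the plurality label of some class. Hence $z$ has exactly $K$ classes, and the plurality labels define a permutation. Together with the acceptance of $Z$, this proves the theorem. ∎

### Proof of Theorem 2.8

*Construction.* Take $r=K-3$ fixed blocks of size $u=\lfloor n/(2K)\rfloor\ge s_0$, called anchors. For large $K$ we have $n/8\le ru\le n/2$. Connect the anchors according to a symmetric matrix with entries in $\{0,\rho\}$ whose rows differ pairwise in at least $r/4$ places. A random matrix has this property with positive probability when $K_0$ is large.

Under $P_0$, the remaining nodes form one block, called the host. Every pair that involves a host node has edge probability $\rho/2$. This model has $K-2$ blocks.

Inside the host, fix $s_0$ disjoint groups, each consisting of $L=\lfloor n/(4s_0)\rfloor$ disjoint pairs of nodes. In each group, choose one pair uniformly and mark its two nodes $+1$ and $-1$ in random order. Let $x$ be the vector of marks, with zeros elsewhere. Draw independent uniform signs $\chi_1,\dots,\chi_r$.

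Under the alternative, host node $i$ is joined to each node of anchor $b$ with probability
$$\frac\rho2(1+\gamma x_i\chi_b),\qquad \gamma^2=\frac{4\tau}{\rho ru}\le\frac14.$$
All other probabilities are unchanged. This gives $K$ blocks, each of size at least $s_0$.

In either model, an anchor is at normalized squared distance at least $\rho ru/16\ge\tau$ from every other block. Under the alternative, the three parts of the host are at distance at least $\rho ru\gamma^2/4=\tau$ from one another. Hence $\Delta^2\ge\tau$ throughout.

*The second moment.* The calculation is of the kind used for sparse principal components by Berthet and Rigollet (2013). Let $F$ be the likelihood ratio of the mixture over $(x,\chi)$ to $P_0$, and let $(x',\chi')$ be an independent copy. Put
$$\beta=\frac{(\rho\gamma/2)^2}{(\rho/2)(1-\rho/2)}\le\rho\gamma^2 .$$
We have $\langle x,x'\rangle=2T$, where $T$ is a sum of $s_0$ independent variables, each equal to $\pm1$ with probability $1/(2L)$ and to zero otherwise. Then
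$$\mathbb E_0F^2\le\mathbb E\exp\Big(2\beta uT\sum_b\chi_b\chi'_b\Big)\le\mathbb E\exp(2r\beta^2u^2T^2)\le\mathbb E\exp(32\tau^2T^2/r).$$

For $L\ge2$ and real $y$,
$$1+(\cosh y-1)/L\le\exp(y^2/\log L).$$
If $|y|\ge\log L$, the right side is at least $e^{|y|}$. If $|y|\le\log L$, the monotonicity of $(\cosh y-1)/y^2$ in $|y|$ bounds the left side by $1+y^2/(2\log^2L)$.

Thus $\mathbb Ee^{yT}\le\exp(s_0y^2/\log L)$. Integrating over a Gaussian $y$ gives
$$\mathbb E_0F^2\le\Big(1-\frac{128\,\tau^2s_0}{r\log L}\Big)^{-1/2}.$$
For large $K_0$ we have $r\ge K/2$ and $\log L\ge\frac12\log(n/s_0)$. For small $c$, the right side is then at most $13/9$. The total variation distance is therefore at most $1/3$, and one of the two error probabilities is at least $1/3$. ∎
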